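\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\minisec}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}

\title{\sc Tree-Width and Algebraic Generating Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall, Huczynska, and Vatter showed that many subsets of a permutation class with finitely many simple permutations have algebraic generating functions. We find the exact range of this phenomenon: all subsets of a finitely based class that are definable in monadic second-order logic have algebraic generating functions if and only if the class has bounded tree-width. We also prove that labelled well-quasi-ordered classes have bounded tree-width. Their generating functions are therefore algebraic, which answers a question of Brignall and Vatter.
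\end{abstract}

\section{Introduction}\label{sec-intro}

Tree decompositions are best known as a tool for designing algorithms, and it was in this role that Ahal and Rabinovich~\cite{ar} brought them to the study of permutations. Counting asks more of a decomposition than an algorithm does, since each object must be produced exactly once. Here we show that this demand can be met, and that tree-width then takes over the enumerative role of the substitution decomposition.

We write $\sigma\le\pi$ when some subsequence of $\pi$ is in the same relative order as $\sigma$. A {\it class\/} is a set of permutations closed downward in this order, its {\it basis\/} consists of the minimal permutations outside it, and $\Av(B)$ is the class with basis $B$. The {\it generating function\/} of a set of permutations is the sum of $x^{|\pi|}$ over its nonempty members. An {\it interval\/} of $\pi$ is a set of entries contiguous in both position and value, and $\pi$ is {\it simple\/} if its only interval with more than one entry is the whole.

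Albert and Atkinson~\cite{aa} proved that a class with finitely many simple permutations is finitely based and has an algebraic generating function. Brignall, Huczynska, and Vatter~\cite{bhv} extended the latter conclusion to the permutations, and the involutions, in such a class that satisfy properties drawn from a finite ``query-complete'' set. We enlarge both the family of classes and the family of properties, and show that no further finitely based class can be added. (Definitions follow at the end of the section.)

\begin{theorem}\label{thm-main}
Let $\C$ be a finitely based class or, more generally, a definable class.
\begin{enumerate}
\item[(a)] If $\C$ has bounded tree-width, then for every definable property $P$, both $\C\cap P$ and the set of involutions in $\C\cap P$ have algebraic generating functions.
\item[(b)] If $\C$ has unbounded tree-width, then there is a definable property $P$ for which the generating function of $\C\cap P$ is not even differentially algebraic.
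\end{enumerate}
\end{theorem}

Part (a) contains the theorems of~\cite{bhv}; see Proposition~\ref{prop-query}. In particular, it applies to any finite Boolean combination of the following:
\begin{itemize}
\item the alternating permutations,
\item the even permutations,
\item the Dumont permutations of the first kind, and
\item the permutations avoiding a given blocked or barred permutation.
\end{itemize}

Earlier extensions of these results concern particular families of classes. Geometric grid classes have rational generating functions (Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter~\cite{aabrv}), and every subclass of the substitution closure of such a class has an algebraic one (Albert, Ru\v{s}kuc, and Vatter~\cite{arv}). Braunfeld~\cite{braunfeld} used monadic second-order logic to compute generating functions inside geometric grid classes, and Markstr\"om and R\"aty~\cite{mr} treat first-order properties of small classes. Jel\'inek and Opler~\cite{jo} showed that definable properties can be tested in linear time on permutations of bounded tree-width.

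It was conjectured that every well-quasi-ordered class has an algebraic generating function. Brignall and Vatter~\cite{bv-uncountable} disproved this, and asked whether labelled well-quasi-order suffices. It does.

\begin{theorem}\label{thm-lwqo}
Every labelled well-quasi-ordered class is finitely based and has bounded tree-width. Consequently it, and each of its subclasses, has an algebraic generating function and satisfies the conclusion of Theorem~\ref{thm-main}(a).
\end{theorem}

The finite basis is a classical observation of Pouzet~\cite{pouzet}. The bound on tree-width is a permutation counterpart of the theorem of Duron, M\"ahlmann, and Toru\'nczyk~\cite{dmt} that hereditary $2$-well-quasi-ordered graph classes have bounded clique-width. We follow them in ruling out large well-linked sets, but give a short direct proof. The classes of~\cite{arv} are labelled well-quasi-ordered (Brignall and Vatter~\cite{bv-lwqo}), so Theorem~\ref{thm-lwqo} includes the algebraicity theorem of that paper.

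It remains to explain the terminology. The {\it incidence graph\/} $G_\pi$ has the entries of $\pi$ as vertices. It has an edge of colour $1$ from each entry to the entry in the next position, and an edge of colour $2$ from each entry to the entry with the next value. The {\it tree-width\/} of $\pi$ is that of $G_\pi$, with colours and directions ignored.

A {\it property\/} is a set of permutations. It is {\it definable\/} if it is described by a sentence of monadic second-order logic, that is, a sentence built from the position order $<_1$, the value order $<_2$, equality, set membership, Boolean connectives, and quantifiers over entries and sets of entries. Finitely based classes are plainly definable. A power series $f$ is {\it differentially algebraic\/} if some nonzero polynomial vanishes at $(x,f,f',\dots,f^{(r)})$; this includes all algebraic and all D-finite series.

A class $\C$ is {\it $k$-well-quasi-ordered\/} ({\it $k$-wqo\/}) if, in every infinite sequence of members of $\C$ whose entries are labelled from $[k]=\{1,\dots,k\}$, some term embeds in a later term with labels preserved. For $k=1$ we say {\it wqo\/}. {\it Labelled well-quasi-order\/} asks the same for labels from any well-quasi-order, with labels allowed to increase. We use only its consequence that $\C$ is $k$-wqo for every $k$.

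\section{Diagrams and Tree-Width}\label{sec-diagrams}

We collect here the notation and known results that we need. Our graphs have directed edges coloured from a fixed set $[r]$, but paths, components, and tree-width always refer to the underlying undirected graph. A {\it diagram\/} is a graph in which each vertex has at most one incoming and one outgoing edge of each colour, and the edges of colour $1$ form a directed Hamiltonian path. This path orders the vertices. Incidence graphs are diagrams with $r=2$, and $G_\pi$ determines $\pi$.

A {\it port\/} of a vertex set $X$ is an edge with exactly one end in $X$, and $\kappa(X)$ is the number of ports. A graph has {\it balanced separators of size $s$\/} if, for every assignment of nonnegative weights to its vertices, one can delete at most $s$ vertices so that each remaining component has at most half of the total weight. A vertex set $Z$ is {\it well-linked\/} if any two subsets $Z_1,Z_2\subseteq Z$ of equal size are joined by $|Z_1|$ vertex-disjoint paths. Subsets of well-linked sets are well-linked.

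\begin{proposition}[Robertson and Seymour~\cite{rs2}]\label{prop-separators}
A graph of tree-width at most $w$ has balanced separators of size $w+1$.
\end{proposition}

\begin{proposition}[Reed~\cite{reed}; see also Harvey and Wood~\cite{hw}]\label{prop-well-linked}
If $G$ has tree-width $w$, then the size of its largest well-linked set is within an absolute constant factor of $w+1$.
\end{proposition}

The {\it inflation\/} $\sigma[\alpha_1,\dots,\alpha_m]$ arises from $\sigma$ by expanding its $i$th entry into an interval with pattern $\alpha_i$. Each permutation of length at least $2$ is an inflation of a simple $\sigma$ of length at least $2$. This expression is unique if, when $\sigma$ is $12$ or $21$, we take $\alpha_1$ as short as possible~\cite{aa}. Iterating gives the {\it substitution tree\/} of $\pi$. Its nodes are intervals of $\pi$, and each inner node has a simple {\it quotient\/} $\sigma\le\pi$. The following easy fact links the two decompositions.

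\begin{proposition}\label{prop-simples}
If the simple permutations in a class $\C$ have tree-width at most $w$, then all members of $\C$ have tree-width at most $4w+7$.
\end{proposition}
\begin{proof}
Call the leftmost, rightmost, top, and bottom entries of a node its extremes. For each inner node $I$, take a tree decomposition of width at most $w$ of its quotient. Replace each vertex by the extremes of the corresponding child, and add the extremes of $I$ to every bag. Then attach the decomposition of each child to a bag containing the vertex for that child. Two adjacent entries of $\pi$ are extremes of adjacent children of their lowest common node, and an extreme of a node is an extreme of the child containing it. Hence this is a tree decomposition of $G_\pi$, with bags of size at most $4(w+1)+4$.
\end{proof}

We use the word {\it definable\/} for monadic second-order definability in graphs and labelled trees as well. Three standard devices will be used without comment; see Courcelle and Engelfriet~\cite{ce}. First, reachability along a definable relation is definable, so a set of permutations is definable exactly when its set of incidence graphs is. Second, in a diagram we may quantify over sets of edges, coding such a set by the tails of its edges of each colour. Third, if one structure is described inside another by formulas, possibly with set parameters, then every definable statement about the first translates into a definable statement about the second.

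\section{A Theorem for Diagrams}\label{sec-general}

Both halves of Theorem~\ref{thm-main}(a) follow from one statement, in which diagrams are counted up to isomorphism by their number of vertices.

\begin{theorem}\label{thm-diagrams}
Let $\D$ be a definable set of diagrams, all of which have balanced separators of size $s$. Then the generating function of $\D$ is algebraic.
\end{theorem}

Before proving this we construct a canonical decomposition. Assume $s\ge1$, let $\Delta=2r$, which bounds the degrees, and let $K=3\Delta s$. Call a vertex set $X$ {\it thin\/} if $\kappa(X)\le K$. The next lemma is a form of the recursion that Robertson and Seymour~\cite{rs13} use to approximate width. Its value to us is that it applies to {\it every\/} thin set, so a decomposition can be built without looking ahead.

\begin{lemma}\label{lem-split}
In a diagram with balanced separators of size $s$, every thin set $X$ with $|X|\ge2$ is the disjoint union of two nonempty thin sets.
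\end{lemma}
\begin{proof}
If $\kappa(X)\le K-\Delta$, split off any one vertex. Otherwise $\kappa(X)>2\Delta$. Weight each vertex of $X$ by the number of ports of $X$ that meet it, and give all other vertices weight $0$. Let $S$ be a balanced separator. The components left by deleting $S$, together with the single vertices of $S$, partition the diagram into pieces of weight at most $\kappa(X)/2$. Some union $U$ of pieces therefore has weight between $\kappa(X)/3$ and $2\kappa(X)/3$.

Every port of $U$ meets $S$, so $\kappa(U)\le\Delta s=K/3$. A port of $X\cap U$ is either a port of $X$ with its inner end in $U$, or a port of $U$. Thus $\kappa(X\cap U)\le 2K/3+K/3=K$, and likewise $\kappa(X\setminus U)\le K$. Both sets have positive weight, so both are nonempty.
\end{proof}

Order the vertex sets of a diagram by declaring $Y$ to precede $Y'$ if the first vertex of their symmetric difference lies in $Y$. The {\it canonical half\/} of a thin set $X$ with $|X|\ge2$ is the earliest $Y\subseteq X$ for which $Y$ and $X\setminus Y$ are both nonempty and thin. The set of all vertices has no ports, so it is thin. Starting from it, we give each set $X$ with $|X|\ge2$ its canonical half $Y$ as left child and $X\setminus Y$ as right child. This yields a binary tree whose leaves are the vertices.

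Next we label this tree. Number the ports of each node $X$ by their end in $X$, breaking ties by colour and direction.
\begin{itemize}
\item The label of a leaf lists the colours and directions of its ports, and the colours of its loops.
\item Each port of a child of an inner node $X$ is either a port of $X$ or a port of the other child. The label of $X$ records, for each port number of each child, which case holds and which number the edge has there.
\end{itemize}
Since all nodes are thin, the labels come from a finite alphabet. We call the labelled tree the {\it code\/} of the diagram.

We could now try to recognise codes by hand, but logic does this for us. Selecting a lexicographically least representative to remove ambiguity is an idea used for griddings in~\cite{aabrv,braunfeld}.

\begin{theorem}[Thatcher and Wright~\cite{tw}, Doner~\cite{doner}]\label{thm-automata}
Every definable set of finite ordered binary trees over a finite alphabet is accepted by a deterministic bottom-up tree automaton, which can be computed from the defining sentence.
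\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-diagrams}]
A diagram can be read back from its code. To find the head of the edge of colour $j$ leaving a leaf, follow its port number up the tree until a label passes it to a sibling, and then follow it down to a leaf. Loops are read from the leaf labels. This procedure is reachability among triples consisting of a node, a port number, and a direction of travel. There are boundedly many triples per node, so it is definable in the tree. The formulas expressing it define a graph $D(t)$ on the leaves of any labelled tree $t$, and if $t$ is the code of $H$ then $D(t)\cong H$.

For a node $v$ of $t$, let $X_v$ be the set of leaves below it. The tree $t$ is the code of a member of $\D$ if and only if
\begin{enumerate}
\item[(i)] $D(t)\in\D$,
\item[(ii)] for each inner node $v$ with left child $u$, the set $X_u$ is the canonical half of $X_v$ in $D(t)$, and
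\item[(iii)] each node carries the label that the rules above prescribe in $D(t)$.
\end{enumerate}
Condition (i) is definable because $\D$ is. Thinness and the order on sets are definable in $D(t)$, and (ii) requires only a further quantifier over sets of leaves. Condition (iii) concerns at most $K$ ports of each of three sets at a time, so it too is definable.

By Theorem~\ref{thm-automata}, the codes of members of $\D$ are accepted by a deterministic automaton. Let $f_q$ count, by leaves, the labelled trees that reach the state $q$. Then
\[
f_q=a_qx+\sum_{q',q''}a_{q,q',q''}f_{q'}f_{q''},
\]
where $a_q$ is the number of labels that put a leaf in state $q$, and $a_{q,q',q''}$ is the number of labels that lead to $q$ from children in states $q'$ and $q''$. The right-hand sides have no constant term and no term linear in the unknowns. This is therefore a proper algebraic system, and the components of its solution are algebraic (Stanley~\cite[Proposition 6.6.3 and Theorem 6.6.10]{stanley}). Each member of $\D$ has exactly one code, so the generating function of $\D$ is the sum of $f_q$ over the accepting states.
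\end{proof}

If $\C$ is definable and has bounded tree-width, and $P$ is definable, then Proposition~\ref{prop-separators} lets us apply Theorem~\ref{thm-diagrams} to $\{G_\pi:\pi\in\C\cap P\}$. This proves Theorem~\ref{thm-main}(a) apart from involutions, which are handled in Section~\ref{sec-involutions}.

\section{Definable Properties}\label{sec-properties}

To apply the theorem one needs a supply of definable properties. Many are given by Jel\'inek and Opler~\cite{jo}; we check those listed in the introduction.

\begin{lemma}
Being alternating, being even, being Dumont of the first kind, and avoiding a fixed blocked or barred permutation are definable properties.
\end{lemma}
\begin{proof}
Alternation and the avoidance conditions concern only the relative order and adjacency of boundedly many entries, so they are first-order. A nonempty set has even size exactly when its members can be coloured alternately from left to right with the first and last coloured differently, so parity of size is definable. Hence so is the set of entries that begin an odd number of inversions, and $\pi$ is even when this set has even size. An entry has even value when the set of entries weakly below it has even size. The Dumont condition (each even entry is followed by a smaller one, and each odd entry is last or is followed by a larger one) is therefore definable as well.
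\end{proof}

A set $\Q$ of properties is {\it query-complete\/}~\cite{bhv} if the members of $\Q$ satisfied by $\sigma[\alpha_1,\dots,\alpha_m]$ are determined by $\sigma$ and the members of $\Q$ satisfied by each $\alpha_i$.

\begin{proposition}\label{prop-query}
Suppose that $\C$ has finitely many simple permutations and that $P$ belongs to a finite query-complete set $\Q$. Then $\C$ has bounded tree-width, and both $\C$ and $\C\cap P$ are definable.
\end{proposition}
\begin{proof}
The tree-width is bounded by Proposition~\ref{prop-simples}, and $\C$ is finitely based by~\cite{aa}. Two intervals can overlap without nesting only if both are unions of consecutive components of the same sum or skew sum. Of these unions, the substitution tree uses the single components and those that reach the right end. Thus an interval $I$ is a node exactly when no interval begins in $I$, after its first entry, and ends to the right of $I$. It follows that the nodes, their children, and their finitely many possible quotients are definable.

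Represent each inner node by the last entry of its first child; distinct inner nodes have distinct representatives. A sentence can now assert that the representatives can be labelled by subsets of $\Q$ so that the label of each inner node follows from its quotient and the labels of its children, and the label of the root contains $P$. Here a leaf is understood to carry the properties of the permutation $1$. On $\C$, this sentence defines $P$.
\end{proof}

\section{Involutions}\label{sec-involutions}

The incidence graph does not tell an entry where its mirror image lies, so we add this information. For an involution $\pi$, let $\tau$ send the entry $(i,\pi(i))$ to the entry $(\pi(i),i)$. Form the diagram $G_\pi^+$ from $G_\pi$ by adding an edge of colour $3$ from each entry $p$ to $\tau(p)$.

\begin{lemma}\label{lem-involution}
If the involution $\pi$ has tree-width at most $w$, then $G_\pi^+$ has balanced separators of size $8(w+1)$.
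\end{lemma}
\begin{proof}
Let $\mu$ be a weighting of total weight $W$, and set $\mu'=\mu+\mu\circ\tau$, which has total weight $2W$. By Proposition~\ref{prop-separators}, deleting at most $w+1$ vertices of $G_\pi$ leaves components of $\mu'$-weight at most $W$. At most three of these have $\mu'$-weight above $W/2$, and we apply the proposition once more to each of them. This gives a set $S_0$ of at most $4(w+1)$ vertices such that every component of $G_\pi-S_0$ has $\mu'$-weight at most $W/2$.

Let $S=S_0\cup\tau(S_0)$. The map $\tau$ exchanges the two orders, so it is an automorphism of the uncoloured graph $G_\pi$, and it permutes the components of $G_\pi-S$. Each component of $G_\pi^+-S$ therefore has the form $B\cup\tau(B)$ for a component $B$ of $G_\pi-S$. Its $\mu$-weight is at most $\mu'(B)\le W/2$.
\end{proof}

The diagrams $G_\pi^+$ form a definable set. Indeed, they are the incidence graphs equipped with a map $\tau$ such that $\tau^2$ is the identity and $p<_1q\iff\tau(p)<_2\tau(q)$. Theorem~\ref{thm-diagrams} now completes the proof of Theorem~\ref{thm-main}(a). The defining sentence may even mention $\tau$, so we can also count, for instance, the involutions without fixed points.

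\section{Labelled Well-Quasi-Order}\label{sec-lwqo}

Throughout this section, $\C$ is a class that is $k$-wqo for every $k$.

We first recall why $\C$ is finitely based. Delete the last entry of each basis element, and label the other entries according to whether they lay above or below it. A label-preserving embedding between two of the resulting members of $\C$ would extend to an embedding between the basis elements, so there can only be finitely many.

A {\it division\/} of $\pi$ cuts its positions into consecutive nonempty {\it columns\/} and its values into consecutive nonempty {\it rows\/}. A {\it cell\/} is the set of entries in a given row and column. A division is {\it $d$-sparse\/} if each row and each column has at most $d$ nonempty cells. The next lemma is the merging argument of Guillemot and Marx~\cite{gm}.

\begin{lemma}\label{lem-divisions}
There is a constant $d$ such that every $\pi\in\C$ has a sequence of $d$-sparse divisions, beginning with the finest and ending with the coarsest, in which each is obtained from the previous one by merging two adjacent rows or two adjacent columns.
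\end{lemma}
\begin{proof}
Since infinite antichains of permutations exist, $\C$ omits some permutation $\beta$. Marcus and Tardos~\cite{mt} proved that there is an integer $c$ such that every $n\times n$ zero-one matrix avoiding the permutation matrix of $\beta$ has at most $cn$ ones. Hence a division of a member of $\C$ with at most $n$ rows and at most $n$ columns has at most $cn$ nonempty cells.

Take $d=3c$, and consider a $d$-sparse division with, say, $n\ge2$ columns and at most $n$ rows. It has at least $n/3$ disjoint pairs of adjacent columns, so some pair has at most $d$ nonempty cells in total. Merging that pair leaves the division $d$-sparse.
\end{proof}

The {\it horizontal span\/} of a nonempty set $S$ of entries consists of all entries from the leftmost to the rightmost member of $S$, inclusive. The {\it vertical span\/} is defined in the same way using values. Given a $d$-sparse division and a nonempty subset $S$ of one cell, a {\it child\/} of $S$ is a nonempty intersection of a cell with one of the two spans of $S$. Thus $S$ has at most $2d$ children. The {\it descendants\/} of a nonempty cell $A$ are $A$ itself, in generation $0$, its children, in generation $1$, and so on.

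\begin{lemma}\label{lem-generations}
There is a constant $N$ with the following property. For every $d$-sparse division of a member of $\C$ and every nonempty cell $A$, each entry that lies in a descendant of $A$ lies in a descendant of generation at most $N$.
\end{lemma}
\begin{proof}
Otherwise there are divided permutations $\pi_1,\pi_2,\dots\in\C$, with cells $A_n$ and entries $z_n$, such that the first generation $g_n$ of descendants of $A_n$ to reach $z_n$ is strictly increasing in $n$. A nonempty cell shares a row or column with at most $2d-2$ others. We can therefore colour the nonempty cells of each $\pi_n$ with $2d$ colours so that cells in a common row or column receive different colours. Label each entry by the colour of its cell, by whether it lies in $A_n$, and by whether it equals $z_n$.

Since $\C$ is $8d$-wqo, there is a label-preserving embedding $\psi$ of some $\pi_m$ into some $\pi_n$ with $m<n$. We claim that $\psi$ maps each descendant of $A_m$ into a descendant of $A_n$ of the same generation. This holds for $A_m$ itself. Suppose that $\psi$ maps $S$ into the descendant $S'$, and let $T$ be a child of $S$, lying in its horizontal span, say. Then $\psi(T)$ lies in the horizontal span of $S'$, and so within one column. All its entries have the same colour, so it lies in one cell, and hence in a child of $S'$. This proves the claim.

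It follows that $z_n=\psi(z_m)$ is reached in generation $g_m<g_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lwqo}]
Let $m=1+2d+\dots+(2d)^N$. For a nonempty cell $A$ of a $d$-sparse division of $\pi\in\C$, let $X(A)$ be the union of all its descendants. By Lemma~\ref{lem-generations}, $X(A)$ is the union of at most $m$ descendants, so it meets at most $m$ cells. Both spans of each of these descendants are covered by its children, and so lie in $X(A)$. Thus $X(A)$ is a union of at most $m$ horizontal spans, and also a union of at most $m$ vertical spans. Hence $\kappa(X(A))\le4m$.

Put $R=4m+1$, and suppose that $G_\pi$ has a well-linked set $Z$ with $|Z|\ge(2m+1)R$. In the sequence of Lemma~\ref{lem-divisions}, take the first division in which some cell $A$ contains at least $R$ members of $Z$. Each of its cells is a union of at most two cells of the previous division, and so contains fewer than $2R$ members of $Z$. Therefore $X(A)$ contains at least $R$ and fewer than $2mR$ members of $Z$, leaving at least $R$ outside. Well-linkedness gives $R$ disjoint paths from $X(A)$ to its complement, which contradicts $\kappa(X(A))<R$.

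By Proposition~\ref{prop-well-linked}, $\C$ has bounded tree-width. Subclasses of $\C$ inherit the hypothesis, so Theorem~\ref{thm-main}(a) applies to all of them.
\end{proof}

\section{Unbounded Tree-Width}\label{sec-converse}

We now prove Theorem~\ref{thm-main}(b). Let $\C$ be a definable class. The plan is to define a family of members of $\C$, each with a marked well-linked set, whose lengths are controlled by the size of that set, and then to allow only a very sparse set of sizes. The result may be viewed as an enumerative analogue of Seese's theorem~\cite{seese} that graphs of unbounded tree-width have an undecidable monadic theory when quantification over edge sets is allowed.

Write $Z_1\preceq Z_2$ if there is a set $F$ of edges such that the vertices of $Z_1$ lie in distinct components of the spanning subgraph with edge set $F$, and each of these components meets $Z_2$. This relation is definable in diagrams, and it holds exactly when there are $|Z_1|$ disjoint paths from $Z_1$ to $Z_2$. A set $Z$ is well-linked if and only if any two of its subsets are comparable under $\preceq$, so being well-linked is definable. Moreover, on subsets of a well-linked set, $Z_1\preceq Z_2$ means simply that $|Z_1|\le|Z_2|$.

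Let $T(a)$ be a tower of $a$ twos, and define $t_0=1$ and $t_{j+1}=T(t_j)$.

\begin{lemma}\label{lem-arithmetic}
There is a formula which, for a nonempty well-linked set $Z$ in a diagram, expresses that $|Z|\in\{t_0,t_1,\dots\}$.
\end{lemma}
\begin{proof}
Identify $Z$ with $[k]$ using the order of the diagram. We can compare the sizes of subsets of $[k]$, so the relation $b=2a$ is definable: it says that $\{1,\dots,a\}$ and $\{a+1,\dots,b\}$ have equal size.

Suppose that $f(a)>a$ for all $a$ and that the relation $b=f(a)$ is definable on $[k]$. The part of the orbit $1,f(1),f(f(1)),\dots$ lying in $[k]$ is then definable by reachability. So is the relation $b=f^a(1)$, which says that $b$ is in the orbit and has exactly $a$ members of the orbit below it. Applying this to doubling defines $b=2^a$, and applying it again defines $b=T(a)$. The orbit of $T$ is therefore definable, and we require it to contain the last vertex of $Z$.
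\end{proof}

Let $\varphi$ be a sentence, about a graph $G$ with a marked set $Z$, stating that $G$ is the incidence graph of a member of $\C$ and that $Z$ is nonempty and well-linked. Let $q$ be its quantifier depth. We call a pair $(G,Z)$ satisfying $\varphi$ a {\it model\/}.

Let $V$ be the vertex set of $G$. Choose a set $U$ with $Z\subseteq U\subsetneq V$, and sets $F$ and $F'$ of edges such that no component of $(V,F)$ contains two vertices of $U$. Form a graph on $U$ with an edge of colour $j$ from $u$ to $v$ whenever some edge of colour $j$ in $F'$ leads from the component of $u$ to the component of $v$. We call this graph, with $Z$ marked, a {\it proper minor\/} of $(G,Z)$. A model is {\it reduced\/} if
\begin{enumerate}
\item[(R1)] for every vertex $p\notin Z$, the set $Z$ is not well-linked in $G-p$, and
\item[(R2)] no proper minor of $(G,Z)$ is a model.
\end{enumerate}
Proper minors are described by formulas with the parameters $U$, $F$, and $F'$, so being reduced is definable.

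To bound the size of a reduced model we shorten it along a system of disjoint paths, much as Lagergren~\cite{lagergren} does when bounding forbidden minors. Consider graphs with a marked set and $m$ distinct named vertices. Two of these are {\it $q$-equivalent\/} if they satisfy the same sentences of quantifier depth at most $q$. To {\it glue\/} two of them is to take their disjoint union and identify vertices with the same name.

\begin{proposition}[See Makowsky~\cite{makowsky} or Courcelle and Engelfriet~\cite{ce}]\label{prop-gluing}
Gluing the same graph to two $q$-equivalent graphs gives $q$-equivalent results. For $m\le k$, the number of $q$-equivalence classes is at most $E(k)$, where $E$ is an iterated exponential function whose height depends only on $q$.
\end{proposition}

\begin{lemma}\label{lem-reduced}
If there is a model with $|Z|=k$, then there is a reduced one. Every reduced model with $|Z|=k$ has at most
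\[
g(k)=k+k(k+1)4^kE(k)
\]
vertices.
\end{lemma}
\begin{proof}
Take a model $(G_\pi,Z)$ with $|Z|=k$ and as few vertices as possible. It satisfies (R2). Deleting an entry $p$ from $\pi$ gives a member of $\C$ whose incidence graph contains $G_\pi-p$, so it satisfies (R1) as well.

Now suppose that a reduced model $(G,Z)$ with $|Z|=k$ has more than $g(k)$ vertices. By (R1), for each $p\notin Z$ there are subsets $Z_1,Z_2\subseteq Z$ of some common size $m$ that are not joined by $m$ disjoint paths in $G-p$. By Menger's theorem, $p$ then belongs to a set of $m$ vertices separating $Z_1$ from $Z_2$ in $G$. There are at most $4^k$ pairs $(Z_1,Z_2)$. Fix one that serves more than $k(k+1)E(k)$ vertices $p$, and fix disjoint paths $P_1,\dots,P_m$ from $Z_1$ to $Z_2$ in $G$.

Call a pair $(A,B)$ of vertex sets {\it tight\/} if $A\cup B=V$, no edge joins $A\setminus B$ to $B\setminus A$, $Z_1\subseteq A$, $Z_2\subseteq B$, and $|A\cap B|=m$. In this case $A\cap B$ consists of one vertex from each path $P_\ell$. The set $A$ meets $P_\ell$ in the initial segment ending at that vertex, and $B$ meets it in the final segment starting there. If $(A,B)$ and $(A',B')$ are tight, then so is $(A\cup A',B\cap B')$: the intersection of its two sets consists of the later of the two distinguished vertices on each path.

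Each vertex served by $(Z_1,Z_2)$ lies in $A\cap B$ for some tight pair, and hence on one of the paths. Some path thus contains $n>(k+1)E(k)$ of these vertices. Choose a tight pair for each of them, in order along the path, and combine the first $i$ pairs as above. This gives tight pairs $(A_i,B_i)$ with
\[
A_1\subsetneq A_2\subsetneq\dots\subsetneq A_n.
\]
Let $a_{i,\ell}$ be the vertex of $A_i\cap B_i$ on $P_\ell$. Let $H_i$ be the graph induced on $A_i$, with $Z\cap A_i$ marked and $a_{i,1},\dots,a_{i,m}$ named. The sets $Z\cap A_i$ take at most $k+1$ values, so there are indices $i<j$ such that $Z\cap A_i=Z\cap A_j$ and $H_i$ is $q$-equivalent to $H_j$.

Let $H'$ be the graph on $B_j$ consisting of the edges with an end outside $A_j$, with $Z\setminus A_j$ marked and the vertices $a_{j,\ell}$ named. Gluing $H_j$ to $H'$ gives $(G,Z)$. By Proposition~\ref{prop-gluing}, gluing $H_i$ to $H'$ therefore also gives a model. But this model is a proper minor of $(G,Z)$. To see this, take $U=A_i\cup(V\setminus A_j)$, which contains $Z$; let $F$ consist of the edges of each $P_\ell$ between $a_{i,\ell}$ and $a_{j,\ell}$; and let $F'$ consist of the edges of $H_i$ and of $H'$. This contradicts (R2).
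\end{proof}

The last ingredient is a classical gap theorem going back to Maillet and Ostrowski; see Lipshitz and Rubel~\cite{lr}. We include a proof of the form we need, writing $\ord h$ for the least exponent appearing in a nonzero series $h$.

\begin{lemma}\label{lem-gaps}
Suppose that the power series $f$ can be written as $p_j+h_j$ for every $j$, where $p_j$ is a polynomial of degree at most $N_j$, with $N_j\ge1$, and $h_j$ is a nonzero series with $(\ord h_j)/N_j\to\infty$. Then $f$ is not differentially algebraic.
\end{lemma}
\begin{proof}
For a polynomial $\Phi(x,y_0,\dots,y_r)$, write $\Phi[f]=\Phi(x,f,\dots,f^{(r)})$. Suppose that $\Phi[f]=0$, where $\Phi\neq0$ has least possible total degree in the $y_i$. Put $\Phi_i=\partial\Phi/\partial y_i$. By minimality some $\Phi_i[f]$ is nonzero; let $v$ be the least value of $\ord\Phi_i[f]-i$ over such $i$. With $M=\ord h_j$, Taylor's formula gives
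\[
\Phi[p_j]=-\sum_i\Phi_i[f]\,h_j^{(i)}+O(x^{2M-2r}).
\]
The coefficient of $x^{M+v}$ in the sum is the leading coefficient of $h_j$ times a fixed nontrivial linear combination of the falling factorials $M(M-1)\cdots(M-i+1)$. For large $j$ this is nonzero and $M+v<2M-2r$, so $\Phi[p_j]$ has a term of degree $M+v$. This is impossible, because $\Phi[p_j]$ is a polynomial of degree $O(N_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Let $P$ be the set of permutations $\pi$ for which there is a set $Z$ such that $(G_\pi,Z)$ is a reduced model and $|Z|\in\{t_0,t_1,\dots\}$. Then $P\subseteq\C$, and $P$ is definable by Lemma~\ref{lem-arithmetic}. Since $\C$ has unbounded tree-width, Proposition~\ref{prop-well-linked} provides models with marked sets of every size. By Lemma~\ref{lem-reduced}, the length of each member of $P$ lies in one of the ranges $[t_j,g(t_j)]$, and each of these ranges contains such a length. The function $g$ is increasing and is bounded by an iterated exponential of fixed height, so $t_{j+1}/g(t_j)\to\infty$. Lemma~\ref{lem-gaps} now applies to the generating function of $P$, with $N_j=g(t_j)$.
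\end{proof}

\section{Examples}\label{sec-examples}

Our first example shows that Theorem~\ref{thm-main}(a) requires neither finitely many simple permutations nor well-quasi-order.

\begin{example}[Simple permutations with few inversions]\label{ex-bounded}
Let $\B_c$ be the class of permutations $\pi$ such that, in every simple $\sigma\le\pi$, each entry takes part in at most $c$ inversions. This class is definable, since we can quantify over the set of entries forming $\sigma$. Its simple members satisfy $|\sigma(i)-i|\le c$, so adjacent vertices of $G_\sigma$ are at most $2c+1$ positions apart and $\sigma$ has tree-width at most $2c+1$. By Proposition~\ref{prop-simples}, $\B_c$ has bounded tree-width.

Hence, for every finite set $B$, the class $\B_c\cap\Av(B)$ has an algebraic generating function, as do its even members, its alternating involutions, and so on. For $c\ge2$, the class $\B_c$ contains all the increasing oscillations, together with the usual infinite antichain obtained by inflating their two ends. It therefore has infinitely many simple permutations and is not wqo.
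\end{example}

The second example shows why Theorem~\ref{thm-main}(b) must refer to subsets of the class.

\begin{example}[$\Av(321)$]
This class is counted by the Catalan numbers, but it has unbounded tree-width (see Jel\'inek, Opler, and Pek\'arek~\cite{jop}). Some definable set of $321$-avoiding permutations therefore has a generating function that is not differentially algebraic. In contrast, every definable subset of $\Av(132)$ has an algebraic generating function, although the two classes are equinumerous.
\end{example}

\section{Concluding Remarks}

We close with some consequences of the proofs, and with the questions that they leave open.

\minisec{Computing the generating function}
Given the basis of a finitely based class $\C$, Lemma~\ref{lem-reduced} lets us decide whether some member has a well-linked set of size $k$, by examining the permutations of length at most $g(k)$. Trying $k=1,2,\dots$ in turn terminates exactly when $\C$ has bounded tree-width, and then yields a bound on it. The rest of the proof of Theorem~\ref{thm-diagrams} is effective. In particular, an algebraic system for a labelled well-quasi-ordered class can be computed from its basis alone, though the procedure is far from practical.

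\minisec{The number of labels}
Two labels are enough in Theorem~\ref{thm-lwqo}, if one invokes recent work on graphs. When $\C$ is $2$-wqo, so is its class of inversion graphs. That graph class is then labelled well-quasi-ordered, by the theorems of Duron, M\"ahlmann, and Toru\'nczyk~\cite{dmt} and Dumas and Lopez~\cite{dl}, and hence so is $\C$, by~\cite[Theorem 7.17]{bv-lwqo}. One label is not enough to ensure algebraicity~\cite{bv-uncountable}.

\minisec{Infinite bases}
Definability cannot be dropped from Theorem~\ref{thm-main}(a). The infinite antichain in Example~\ref{ex-bounded} gives subclasses of $\B_2$ with uncountably many different generating functions, and only countably many of these can be algebraic. We do not know whether definability can be dropped from part (b).

\minisec{Derangements}
Having a fixed point is not a definable property~\cite{jo}. Derangements thus lie outside Theorem~\ref{thm-main}, as they lay outside the results of~\cite{bhv}, apart from the involutions covered in Section~\ref{sec-involutions}.

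\minisec{Finitely based wqo classes}
Brignall and Vatter~\cite{bv-uncountable} also ask the stronger question of whether every finitely based wqo class has an algebraic generating function. We have not settled this. Theorem~\ref{thm-main}(a) shows that a counterexample must have unbounded tree-width. Indeed, a finitely based class of bounded tree-width is wqo if and only if all of its subclasses have algebraic generating functions: if it is wqo then its subclasses are finitely based, and otherwise the counting argument above applies.

\end{document}
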